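\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\title{Homological Minors of Manifolds:\\ a Homotopy Criterion and a Sharp Threshold for Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Csing}{C_*^{\mathrm{sing}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
Homological minors relax embeddings to chain maps. Excluding one of them is a standard hypothesis under which the Radon, Helly and fractional Helly theorems extend to topological set systems. Avvakumov, Bin and Goaoc recently proved a Hanani-Tutte theorem for the $k$-dimensional homological minors of $2k$-manifolds. We treat all dimensions and all compact PL manifolds:
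\begin{itemize}
\item We show that a complex is a homological minor of a $d$-manifold if and only if the manifold admits a suitable map to an explicit classifying space. For complexes of dimension at most $d-2$ this condition is decidable. For $\R^d$, with $d$ fixed, it can be tested in polynomial time, also in dimensions where embeddability is NP-hard.
\item We prove that the threshold is sharp: for every manifold of dimension $d\ge3$, recognizing its $(d-1)$-dimensional homological minors is undecidable. This applies to $2$-complexes in $\R^3$, whose embeddability is decidable, and it rules out any computable Hanani-Tutte criterion in codimension one.
\end{itemize}
\end{abstract}

\section{Introduction}

Many theorems on intersection patterns rest on the impossibility of drawing some simplicial complex $K$ in some space. The word ``drawing'' has three increasingly permissive meanings:

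\begin{description}
\item[(A)] \emph{Embeddings}, as in the theory of planar graphs.
\item[(B)] \emph{Almost-embeddings}, that is, continuous maps under which disjoint faces stay disjoint. The topological Radon theorem and the van Kampen-Flores theorem are statements about these.
\item[(C)] \emph{Homological almost-embeddings}, in which the continuous map is replaced by a chain map. When one exists, $K$ is called a \emph{homological minor} of the space, following Wagner~\cite{wagner}.
\end{description}

\noindent
Notion~(C) is the one needed for set systems that are controlled only through their Betti numbers~\cite{gpptw,patakova,ghp}. In that theory, the ground space matters only through the complexes that are not among its homological minors. This makes the following question basic.

\begin{problem}\label{p:main}
Which simplicial complexes are homological minors of $\R^d$, or of a given $d$-manifold? Can they be recognized by an algorithm?
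\end{problem}

\noindent
Avvakumov, Bin and Goaoc~\cite{abg} addressed the first question for $k$-complexes in $2k$-manifolds. We answer it by a homotopy criterion in all dimensions, and we determine, for every $d\ge3$, exactly when an algorithm exists.

\subsection{Context and motivation}

We first fix the terminology and review earlier work. Complexes are finite, and coefficients are in $\Z_2$ unless we indicate otherwise.

\subsubsection{Homological background: minors and obstructions}

The \emph{support} $\supp(z)$ of a singular chain $z$ is the union of the images of its simplices. A chain map $a:C_*(K)\to\Csing(X)$ is \emph{nontrivial} if it sends each vertex to a sum of an odd number of points. It is a \emph{homological almost-embedding} if, in addition, $\supp a(\sigma)\cap\supp a(\tau)=\emptyset$ whenever the faces $\sigma$ and $\tau$ are disjoint. Faces that share a vertex are \emph{adjacent}. Homological minors of a simplicial complex are defined in the same way with simplicial chains.

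\medskip

Suppose that $K$ is not a homological minor of $X$, and consider set systems in $X$ whose intersections have bounded Betti numbers in dimensions below $\dim K$. Such systems have bounded Helly and Radon numbers~\cite{gpptw,patakova} and satisfy fractional Helly and $(p,q)$-theorems~\cite{ghp}. The fractional Helly theorem was extended to slowly growing Betti numbers in~\cite{abg}, as a step towards a conjecture of Kalai and Meshulam. Our subject is the hypothesis of these theorems; we do not address that conjecture.

\medskip

The usual tool for excluding a minor from $\R^d$ is the mod~$2$ van Kampen obstruction, a cohomology class of degree $d$ that is computed from $K$ by linear algebra. If it is nonzero, then $K$ is not a homological minor of $\R^d$~\cite{wagner,gpptw}. The homological Hanani-Tutte theorem of~\cite{abg} provides a converse for $d=2\dim K\ge4$: in a $2k$-manifold, a generic nontrivial chain map under which disjoint $k$-faces cross evenly can be turned into a homological almost-embedding. When $d<2\dim K$, faces meet in sets of positive dimension, and we know of no earlier criterion.

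\subsubsection{Algorithmic background: embeddability}

Piecewise-linear (PL) embeddability of $k$-complexes in $\R^d$ can be tested in polynomial time in the metastable range $2d\ge3k+3$~\cite{ckv}. It is NP-hard when $d\ge4$ and $(2d-2)/3\le k\le d$, and undecidable when $d\ge5$ and $k\in\{d-1,d\}$~\cite{mtw}. It is decidable for $d=3$~\cite{mstw}. Almost-embeddability is NP-hard for $d=3k/2+1\ge4$~\cite{st}. We shall see that notion~(C) departs from this picture in both directions.

\subsubsection{Algebraic background: solution groups}\label{s:groups}

By a \emph{linear system} we mean a finite set of \emph{variables} together with a list of nonempty subsets, the \emph{equations}, that cover it. Its \emph{solution group} is generated by the variables, subject to these relations: each variable squares to $1$, and the variables of each equation commute and have product $1$. Such groups come from the theory of nonlocal games~\cite{cls}, where a link with graph planarity was found by Arkhipov~\cite{arkhipov}.

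\medskip

Slofstra~\cite{slofstra} proved that it is undecidable whether a given variable is trivial in a solution group. Van Dobben de Bruyn and Slofstra~\cite{ds} then obtained an Adian-Rabin theorem, by which triviality of the whole group is undecidable too. We need a minor variant of their result. Call a linear system \emph{marked} if it has a distinguished equation $e_0=\{x_1,x_2,x_3\}$ such that $x_1$ and $x_2$ occur in other equations and $x_3$ does not.

\begin{theorem}[after~\cite{slofstra,ds}]\label{t:groups}
No algorithm distinguishes the marked systems whose solution group is trivial from those in which $x_1$ and $x_2$ generate a subgroup of order $4$.
\end{theorem}

\noindent
Appendix~\ref{app:groups} derives this form from Slofstra's theorem.

\subsection{Statement of the results}

From now on, a \emph{manifold} is a compact connected PL manifold, possibly with boundary, and $[\M]\in H_d(\M,\partial\M)$ is its fundamental class. In Section~\ref{s:class} we associate to a complex $K$ an explicit pointed space $B_d(K)$, with one class $u_v\in H^d(B_d(K),*)$ for each vertex $v$ of $K$.

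\begin{theorem}\label{t:class}
A simplicial complex $K$ is a homological minor of a $d$-manifold $\M$ if and only if there is a continuous map $f:(\M,\partial\M)\to(B_d(K),*)$ with $\langle f^*u_v,[\M]\rangle=1$ for every vertex $v$.
\end{theorem}

\noindent
In particular, the homological minors of a closed manifold depend only on its homotopy type. More is true:

\begin{corollary}\label{c:homotopy}
Let $\M$ and $\M'$ be $d$-manifolds and let $\varphi:(\M,\partial\M)\to(\M',\partial\M')$ have odd degree. Every homological minor of $\M'$ is a homological minor of $\M$. If the manifolds are closed and $\varphi$ induces an isomorphism in $\Z_2$-homology, then they have the same homological minors of dimension at most $d-2$.
\end{corollary}

Our main result answers the algorithmic part of Problem~\ref{p:main}.

\begin{theorem}\label{t:main}
Let $\M$ be any manifold of dimension $d\ge3$ and let $k\ge0$. The problem of deciding whether a given complex of dimension at most $k$ is a homological minor of $\M$ is
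\begin{description}
\item[(i)] decidable if $k\le d-2$,
\item[(ii)] undecidable if $k\ge d-1$.
\end{description}
\end{theorem}

\noindent
This covers $\R^d$, which has the same homological minors as the ball $\D^d$. For $\R^d$ the algorithm is efficient, and it handles arbitrary intersection constraints. Given a chain map $a$, put $A_\sigma=\bigcup_{\tau\subseteq\sigma}\supp a(\tau)$. Given a list $\cR$ of nonempty sets of faces, say that $a$ \emph{avoids} $\cR$ if $\bigcap_{\sigma\in R}A_\sigma=\emptyset$ for every $R\in\cR$.

\begin{theorem}\label{t:poly}
Fix $d\ge3$. One can decide in polynomial time whether a given complex $K$ of dimension at most $d-2$ is a homological minor of $\R^d$. More generally, given such a $K$ and a list $\cR$, one can decide in polynomial time whether some nontrivial chain map $C_*(K)\to\Csing(\R^d)$ avoids $\cR$.
\end{theorem}

\noindent
Thus, in codimension at least two, any instance of a van Kampen-Flores or Tverberg-type statement for $\Z_2$-chain maps can be checked in polynomial time. The degree of the polynomial grows quickly with $d$. In codimension one, by contrast, there is neither a Hanani-Tutte theorem nor an effective Kuratowski theorem.

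\begin{corollary}\label{c:noHT}
Let $d\ge3$. Some $(d-1)$-complex has vanishing mod~$2$ van Kampen obstruction in degree $d$ and is not a homological minor of $\R^d$. Moreover, the homological minors of $\R^d$ of dimension at most $d-1$ are not characterized by any recursively enumerable list of excluded homological minors.
\end{corollary}

The threshold comes from the fundamental group of $B_d(K)$. In codimension at least two this space is simply connected and has finite homotopy groups. In codimension one, a path through the manifold crosses the images of the top faces and reads a word, and these words can encode any solution group.

\section{A classifying space for homological minors}\label{s:class}

This section proves Theorem~\ref{t:class} and Corollary~\ref{c:homotopy}. As in the Pontryagin-Thom construction, we trade subobjects of a manifold for maps out of it. The target is a union of products of Eilenberg-MacLane spaces, similar to the spaces of Davis and Januszkiewicz~\cite{dj}.

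\medskip

It is convenient to go beyond simplicial complexes. A \emph{pattern} $\p$ is a finite regular cell complex together with a family of sets of cells, called \emph{admissible}. For a set $\cS$ of cells, let $\cS^\uparrow$ be the set of cells that contain a member of $\cS$. We require that $\emptyset$ be admissible, and that every subset of $\cS^\uparrow$ be admissible whenever $\cS$ is. A \emph{realization} of $\p$ in $\M$ is a nontrivial chain map $a:C_*(\p)\to\Csing(\M)$ such that $\{\sigma: x\in\supp a(\sigma)\}$ is admissible for every $x\in\M$.

By default, a simplicial complex is the pattern whose admissible sets are the sets of pairwise adjacent faces. Its realizations are its homological almost-embeddings. If instead $\cS$ is declared admissible when $\cS^\uparrow$ contains no member of $\cR$, then the realizations are the nontrivial chain maps that avoid $\cR$.

\subsection{From chains to cochains}

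Fix $d$ and $\p$, and let $T$ be a simplicial complex with ordered vertices. A \emph{cochain system} on $T$ assigns to each cell $\sigma$ of $\p$ a cochain $c_\sigma\in C^{d-\dim\sigma}(T)$ so that, after extending $c$ linearly to chains,
\[ \delta c_\sigma=c_{\partial\sigma}. \]
A cell $\sigma$ is \emph{active} on a simplex $s$ of $T$ if $c_\sigma$ is nonzero on some face of $s$. The system is \emph{admissible} if, for each $s$, the cells active on $s$ form an admissible set. When $T$ triangulates a $d$-manifold $\M$, a \emph{dual realization} is an admissible cochain system that vanishes on $\partial T$ and satisfies $\langle c_v,[\M]\rangle=1$ for every vertex $v$ of $\p$.

\begin{lemma}\label{l:dual}
A pattern has a realization in $\M$ if and only if it has a dual realization on some triangulation of $\M$.
\end{lemma}
\begin{proof}
Let $T$ be a PL triangulation of $\M$. The dual cells $s^*$ of the simplices $s\notin\partial T$ form a regular cell complex $T^*$. Sending a cochain $c$ to $c^*=\sum_{c(s)=1}s^*$ is an isomorphism of chain complexes $C^{d-*}(T,\partial T)\to C_*(T^*)$. We regard cellular chains as singular chains by way of the barycentric subdivision $\sd T$. A point $x$ interior to the simplex $s_0\subset\dots\subset s_j$ of $\sd T$ lies in $s^*$ exactly when $s\subseteq s_0$. So $\{\sigma:x\in\supp c_\sigma^*\}$ is the set of cells active on $s_0$. Dual realizations on $T$ are therefore the same as realizations with values in $C_*(T^*)$.

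It remains to move an arbitrary realization $a$ into some $C_*(T^*)$. Using a collar, we may assume that its supports avoid $\partial\M$. Put $A_\sigma=\bigcup_{\tau\subseteq\sigma}\supp a(\tau)$. These sets are compact, and $\bigcap_{\sigma\in\cS}A_\sigma=\emptyset$ for every inadmissible $\cS$. Let $P_\sigma$ be the union of the closed cells of $T^*$ that meet $A_\sigma$. If $T$ is fine enough, then $A_\sigma\subseteq P_\sigma$, and $\bigcap_{\sigma\in\cS}P_\sigma=\emptyset$ for every inadmissible $\cS$.

By induction on $\dim\sigma$, we find a cellular chain $b(\sigma)$ and a singular chain $h(\sigma)$, both in $P_\sigma$, with
\begin{equation}\label{eq:approx}
a(\sigma)+h(\partial\sigma)=b(\sigma)+\partial h(\sigma).
\end{equation}
Indeed, by the induction hypothesis the boundary of the left-hand side is the cellular chain $b(\partial\sigma)$. The left-hand side is thus a cycle in the acyclic complex $\Csing(P_\sigma)/C_*(P_\sigma)$, which gives~\eqref{eq:approx}. Taking boundaries in~\eqref{eq:approx} shows that $b$ is a chain map. It is nontrivial since $b(v)$ is homologous to $a(v)$. Hence $b$ is a realization.
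\end{proof}

\subsection{The homotopy criterion}

Let $\Delta_n$ be the simplex with vertices $0,\dots,n$. Let $Z_n$ be the vector space of cochain systems on $\Delta_n$, and let $B_n\subseteq Z_n$ consist of the admissible ones. Pulling back along monotone maps makes $Z$ a simplicial vector space and $B$ a simplicial subset of it, with base point $0$. The \emph{classifying space} $B_d(\p)$ is this simplicial set $B$, which we identify with its geometric realization. For a vertex $v$ of $\p$, the map $c\mapsto c_v(\Delta_d)$ on $d$-simplices is a cocycle of $B$, and $u_v$ is its class. If $v$ and $w$ span an edge $e$, then $c_v+c_w=\delta c_e$, so $u_v=u_w$.

\begin{proof}[Proof of Theorem~\ref{t:class}]
We prove the statement for realizations of any pattern. By construction, simplicial maps $f:(T,\partial T)\to(B,*)$ are the admissible cochain systems on $T$ that vanish on $\partial T$, and $f^*u_v$ is the class of $c_v$. So a dual realization gives a map as in the theorem. Conversely, by simplicial approximation for simplicial sets~\cite{kan}, every continuous map $(\M,\partial\M)\to(B,*)$ is homotopic, as a map of pairs, to a simplicial map on an iterated barycentric subdivision of $T$. Lemma~\ref{l:dual} completes the proof.
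\end{proof}

For $\cS=\cS^\uparrow$, let $Z^\cS\subseteq Z$ be the simplicial subspace where $c_\sigma=0$ for all $\sigma\notin\cS$. Then $B$ is the union of the $Z^\cS$ over the admissible such $\cS$.

\begin{lemma}\label{l:finite}
If $\dim\p\le d-2$, then $B$ is simply connected and its homotopy groups are finite $2$-groups.
\end{lemma}
\begin{proof}
All cochains $c_\sigma$ have degree at least $2$, so $Z_0=Z_1=0$ and every nonempty simplicial subset of $Z$ is simply connected. Each $Z^\cS$ is a simplicial $\Z_2$-vector space that is finite in each dimension, so its homotopy groups are finite $2$-groups. By Serre's theorem~\cite{serre}, a simply connected space has this property if and only if its reduced integral homology groups are finite $2$-groups. Since $Z^\cS\cap Z^{\cS'}=Z^{\cS\cap\cS'}$, the Mayer-Vietoris sequence carries the homological property over to the finite union $B$.
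\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:homotopy}]
For the first claim, compose the map of Theorem~\ref{t:class} with $\varphi$. For the second, note that $\varphi$ induces an isomorphism in cohomology with coefficients in any finite abelian $2$-group. By Lemma~\ref{l:finite} and obstruction theory, every map $\M\to B$ then factors through $\varphi$ up to homotopy.
\end{proof}

\section{Algorithms in codimension at least two}

Here we prove Theorem~\ref{t:main}(i) and Theorem~\ref{t:poly}. We use two results on a finite simply connected simplicial set $Y$.

\begin{itemize}
\item For fixed $d$, the isomorphism type of $\pi_d(Y)$ can be computed in polynomial time~\cite[Theorem~1.1]{ckmvw}.
\item One can compute the $d$th Postnikov stage of $Y$. This is a Kan complex $P$ with $\pi_i(P)=0$ for $i>d$, with a map $Y\to P$ that is an isomorphism on $\pi_i$ for $i\le d$. If $\pi_2(Y),\dots,\pi_d(Y)$ are finite, then $P$ is finite in each dimension. See~\cite{brown} and~\cite[Theorem~1.2]{ckmvw}.
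\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $Y$ be the $(d+1)$-skeleton of $B_d(K)$ and compute its $d$th Postnikov stage $P$. By Lemma~\ref{l:finite}, $P$ is finite in each dimension. The maps $Y\to B$ and $Y\to P$ induce isomorphisms on $H^d$, and bijections on homotopy classes of maps from $(\M,\partial\M)$. So Theorem~\ref{t:class} holds with $P$ in place of $B$. As $P$ is a Kan complex, each homotopy class contains a simplicial map defined on one fixed triangulation of $\M$. There are finitely many such maps, and we test them all.
\end{proof}

The skeleton used here can have exponentially many simplices. To prove Theorem~\ref{t:poly}, we first make the pattern sparse and then discard most of $B$.

\subsection{Reduction to bounded degree}

The \emph{degree} of a cell $\tau$ is the number of cells $\sigma$ such that $\tau$ occurs in $\partial\sigma$.

\begin{lemma}\label{l:degree}
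Let $K$ be a pattern on a connected simplicial complex of dimension at most $d-2$. In time polynomial in the size of $K$, one can build a connected pattern $\p$ of dimension at most $d-2$, with all degrees less than $3d$, that is realizable in the same manifolds as $K$. A test of admissibility in $\p$ amounts to one such test in $K$.
\end{lemma}
\begin{proof}
Number the faces of $K$ by a bijection $\nu:K\to\{1,\dots,n\}$. Subdivide $Q=[1,n]^{d-1}$ into unit cubes, and call its coordinates $x_0,\dots,x_{d-2}$. A simplex $\phi$ of $\sd K$ is a chain of faces of $K$, and it determines the nonempty box
\[ Q_\phi=\{x\in Q: x_{\dim\sigma}=\nu(\sigma)\text{ for all }\sigma\in\phi\}. \]
Let $X\subseteq Q\times\sd K$ be the subcomplex formed by the cells $\kappa\times\phi$, where $\kappa$ is a cube of $Q_\phi$. A cube $\kappa$ is compatible with at most one face of $K$ in each dimension. Hence $X$ has $O(n^{d-1})$ cells, each of degree at most $2(d-1)+(d-1)$.

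Give $\kappa\times\phi$ the \emph{label} $\max\phi$, and let $X_\sigma$ be the subcomplex of cells whose label is contained in $\sigma$. The boxes $Q_\phi$ are acyclic. Filtering by $\dim\phi$ therefore shows that the projections $X\to\sd K$ and $X_\sigma\to\sd\sigma$ are isomorphisms in homology. So $X$ is connected and each $X_\sigma$ is acyclic. The acyclic carrier theorem gives augmentation-preserving chain maps
\[ \iota:C_*(K)\to C_*(X)\qquad\text{and}\qquad \pi:C_*(X)\to C_*(K), \]
where $\iota(\sigma)$ lies in $X_\sigma$, and $\pi$ sends each cell to a chain in its label.

Let $\p$ be the $(d-2)$-skeleton of $X$, and call a set of its cells admissible if their labels form an admissible set of $K$. Recall that subsets of $\cS^\uparrow$ are admissible whenever $\cS$ is. It follows that if $a$ realizes $K$ then $a\circ\pi$ realizes $\p$, and if $a$ realizes $\p$ then $a\circ\iota$ realizes $K$.
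\end{proof}

\subsection{A model of polynomial size}

Let $\p$ be as in Lemma~\ref{l:degree}. We filter $B=B_d(\p)$ in the way an infinite symmetric product is filtered by the number of points~\cite{dt}, with weights that account for the boundary operator of $\p$.

\medskip

For a cell $\tau$, put $j=d-\dim\tau$ and define $g_\tau\in Z_j$ as follows. Its component at $\tau$ is the indicator of the top simplex of $\Delta_j$. Its component at each $\sigma$ with $\tau$ in $\partial\sigma$ is the indicator of the face $\{1,\dots,j\}$. All other components are zero. This is a cochain system because $\partial^2=0$. A \emph{generator of type $\tau$} is an element $\theta^*g_\tau\in Z_n$, where $\theta:\{0,\dots,n\}\to\{0,\dots,j\}$ is monotone and onto. There are $\binom nj\le2^n$ of them. If $\theta$ is monotone but not onto, then
\begin{equation}\label{eq:faces}
\theta^*g_\tau=\begin{cases}\sum_{\sigma:\ \tau\text{ in }\partial\sigma}(\theta-1)^*g_\sigma&\text{if $\theta$ has image }\{1,\dots,j\},\\ 0&\text{otherwise.}\end{cases}
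\end{equation}

\begin{lemma}\label{l:basis}
The generators form a basis of $Z_n$. A sum of distinct generators lies in $B_n$ if and only if their types form an admissible set.
\end{lemma}
\begin{proof}
The $\tau$-components of the generators of type $\tau$ form a basis of the $j$-cocycles of $\Delta_n$. Indeed, this space has dimension $\binom nj$, and evaluation on the simplices $\{\min\theta^{-1}(0),\dots,\min\theta^{-1}(j)\}$ gives a unitriangular matrix. The other nonzero components of these generators are at cells that strictly contain $\tau$. So the generators are independent.

Let $\cS=\cS^\uparrow$, let $c\in Z_n^\cS$, and let $\tau$ be a cell of least dimension with $c_\tau\ne0$. Then $c_\tau$ is a cocycle, so it can be cancelled by generators of type $\tau$, which lie in $Z_n^\cS$. Repeating this shows that $Z_n^\cS$ is spanned by the generators with type in $\cS$. Both claims follow.
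\end{proof}

Give each generator of type $\tau$ the \emph{weight} $(3d)^{d-2-\dim\tau}$. The weight of an element of $Z_n$ is the total weight of the generators in its expansion. Since degrees are less than $3d$, the right-hand side of~\eqref{eq:faces} weighs strictly less than $g_\tau$. So simplicial operators do not increase weight, and the simplices of $B$ of weight at most $w$ form a simplicial subset $B^{[w]}$.

\begin{lemma}\label{l:truncate}
Let $w_0=(d+1)2^{d+1}(3d)^{d-2}$. The inclusion $B^{[w_0]}\to B$ is an isomorphism on $\pi_i$ for $i\le d$.
\end{lemma}
\begin{proof}
Both spaces are simply connected. By the relative Hurewicz theorem, it suffices to show for every $w>w_0$ that $B^{[w]}/B^{[w-1]}$ has no reduced integral homology in degrees at most $d+1$.

A simplex of this quotient, other than the base point, is a set of pairs $(\tau,\theta)$ of total weight $w$ whose types form an admissible set. A simplicial operator $\eta^*$ replaces each pair by $(\tau,\theta\eta)$. If some $\theta\eta$ is not onto, or if two of the new pairs coincide, then the weight drops and the result is the base point. Otherwise the number $m_\tau$ of pairs of each type $\tau$ is unchanged. Therefore
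\[ B^{[w]}/B^{[w-1]}\cong\bigvee_m\ \bigwedge_{\tau:\ m_\tau>0}Y(d-\dim\tau,m_\tau). \]
Here $m$ ranges over the multiplicity functions with weight $w$ and admissible support. The $n$-simplices of $Y(j,r)$ are a base point and the $r$-element sets of monotone surjections $\{0,\dots,n\}\to\{0,\dots,j\}$. Each $Y(j,r)$ has a single vertex, so it is connected.

Since $w>w_0$, we have $\sum_\tau m_\tau>(d+1)2^{d+1}$. If some $m_\tau$ exceeds $2^{d+1}$, then the $(d+1)$-skeleton of the summand is a point. Otherwise the summand is a smash product of at least $d+2$ connected spaces. In both cases its reduced homology vanishes in degrees at most $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
The components of $K$ can be realized in disjoint balls, so we may assume that $K$ is connected. Replace it by the pattern $\p$ of Lemma~\ref{l:degree} and fix a vertex $v$ of $\p$. Let $Y$ be the $(d+1)$-skeleton of $B^{[w_0]}$. Each of its simplices is a sum of at most $w_0$ generators, and $w_0$ depends only on $d$. So $Y$ can be built in polynomial time. By Theorem~\ref{t:class} for $\D^d$ and by Lemma~\ref{l:truncate}, $\p$ has a realization in $\R^d$ if and only if evaluation of $u_v$ is a nonzero homomorphism $\pi_d(Y)\to\Z_2$.

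Let $Y'$ be the simplicial set whose $n$-simplices are the pairs $(c,z)$ with $c\in Y_n$, $z\in C^{d-1}(\Delta_n)$ and $\delta z=c_v$. Then $Y'\to Y$ is the principal fibration with fiber $K(\Z_2,d-1)$ classified by $u_v$. Its long exact sequence shows that $Y'$ is simply connected and that $\pi_d(Y')$ is the kernel of our homomorphism. The $(d+1)$-skeleton of $Y'$ is larger than $Y$ by at most a constant factor. We can thus compute $\pi_d(Y)$ and $\pi_d(Y')$ in polynomial time. They are finite by Lemma~\ref{l:finite}, and a realization exists if and only if their orders differ.
\end{proof}

\section{Undecidability in codimension one}

We now turn to Theorem~\ref{t:main}(ii). Fix $d\ge3$. In a $(d-1)$-complex $K$, we call the $(d-1)$-faces \emph{facets} and the $(d-2)$-faces \emph{ridges}. Let $G(K)$ be the group generated by the facets, with three kinds of relations: each facet squares to $1$; adjacent facets commute; and for each ridge, the facets containing it have product $1$.

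\medskip

We encode a marked system in a complex $L$ so that $G(L)$ is its solution group. Facets that are trivial in $G(L)$ can be punctured, which lets other faces pass through them. If instead $x_1$ and $x_2$ generate a group of order $4$, their facets extend to closed hypersurfaces, and these obey a parity constraint.

\subsection{The complex of a linear system}

Consider a marked system with solution group $\Lambda$. We build $L$ in three steps.

\begin{enumerate}
\item For each equation $e$, take a set $\rho_e$ of $d$ new vertices, and let $\partial\rho_e$ be the $(d-2)$-sphere formed by its proper subsets. For each $x\in e$, take a new vertex $p_{e,x}$ and form the disk $D_{e,x}=p_{e,x}*\partial\rho_e$. For the distinguished equation $e_0=\{x_1,x_2,x_3\}$ we simply write $\rho$, $p_i$ and $D_i$.

\item For each variable $x$, list the equations that contain it, starting with $e_0$ if $x\in e_0$. For consecutive equations $e,e'$ in the list, remove one facet from $D_{e,x}$ and one from $D_{e',x}$. Join their boundaries by a cylinder $\partial\Delta_{d-1}\times[0,2]$, triangulated with one new copy of $\partial\Delta_{d-1}$ at height $1$. Distinct cylinders use distinct facets. We fix a vertex $v\in\rho$ and, for $i=1,2$, let the facet removed from $D_i$ be $\sigma_i=p_i*(\rho\setminus\{v\})$. Nothing is removed from $D_3$.

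\item Add a new vertex $q$ and the edges $qp_1$, $qp_2$ and $qp_3$.
\end{enumerate}

\noindent
The \emph{sheet} of $x$ is the union of its cylinders and of what remains of its disks. It is a connected $(d-1)$-manifold whose boundary consists of the spheres $\partial\rho_e$ with $x\in e$.

\begin{lemma}\label{l:group}
Sending each facet to the variable of its sheet defines an isomorphism $G(L)\cong\Lambda$.
\end{lemma}
\begin{proof}
A ridge interior to a sheet lies in exactly two facets, so the relations of these ridges identify all facets of a sheet. A ridge of $\partial\rho_e$ lies in one facet of the sheet of each $x\in e$, and gives $\prod_{x\in e}x=1$. Two sheets share a vertex exactly when their variables occur in a common equation. (For $d=3$ the edges $qp_i$ are ridges too, and give empty relations.)
\end{proof}

\subsection{Puncturing trivial facets}

Fix a point $o$ on the boundary of the disk $\D^2$. The next lemma recasts as chains the \emph{pictures} of combinatorial group theory~\cite{bp}, which are also the main tool in~\cite{slofstra}.

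\begin{lemma}\label{l:picture}
Let $\sigma$ be a facet that is trivial in $G(L)$. There are $1$-chains $P_\alpha$ in $\D^2$ for the facets $\alpha$, and $0$-chains $P_\alpha$ for the ridges $\alpha$, such that:
\begin{description}
\item[(i)] $\partial P_\sigma=P_{\partial\sigma}+o$, and $\partial P_\alpha=P_{\partial\alpha}$ for every other facet $\alpha$;
\item[(ii)] $P_\alpha$ and $P_\beta$ have disjoint supports whenever $\alpha\cap\beta=\emptyset$;
\item[(iii)] $o\notin\supp P_\alpha$ for $\alpha\ne\sigma$.
\end{description}
\end{lemma}
\begin{proof}
By van Kampen's lemma in its dual form~\cite{bp}, there is a finite graph embedded in $\D^2$ with the following properties. Its edges are labelled by facets. It meets $\partial\D^2$ only in $o$, which is the end of a single edge, labelled $\sigma$. Every other vertex is labelled by a defining relator of $G(L)$, and the edges around the vertex spell that relator.

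For a facet $\alpha$, let $P_\alpha$ be the sum of the edges labelled $\alpha$. For a ridge $\alpha$, let $P_\alpha$ be the sum of the vertices labelled by its relator. In a square or a commutator, every facet occurs an even number of times. In the relator of a ridge, each facet containing the ridge occurs once. This gives~(i). Facets that occur in a common relator are adjacent, and the relator of a ridge involves only facets that contain it. This gives~(ii), and~(iii) is clear.
\end{proof}

\begin{lemma}\label{l:holes}
There are finitely many disjoint closed $(d-1)$-balls $\eta\subseteq|L|$, each interior to a facet, with the following properties. The space $L^\circ$ obtained by deleting their interiors has an embedding $f:L^\circ\to\R^d$. There are embeddings $j_\eta:\D^2\times\s^{d-2}\to\R^d$ with disjoint images, and the image of $j_\eta$ meets $f(L^\circ)$ exactly in $j_\eta(\{o\}\times\s^{d-2})=f(\partial\eta)$.
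\end{lemma}
\begin{proof}
For each equation $e$, embed the disks $D_{e,x}$ as nested cones over the boundary of a flat $(d-1)$-simplex, and keep different equations far apart. Up to homeomorphism, a cylinder of $L$ consists of the two facets it replaces, each with a small hole, and a tube joining the holes. For each cylinder, choose a smooth arc that joins interior points of these two facets and is orthogonal to them at its ends. Draw the edges $qp_i$ as arcs too. Since $d\ge3$, we may take all these arcs simple and disjoint, except at $q$. We may also assume that their interiors meet the cones in finitely many \emph{crossings}, each interior to a flat facet, near which the arc is straight and orthogonal to that facet.

Map each tube to the lateral boundary of a thin neighborhood of its arc. The two ends of the tube must be matched by a prescribed affine map. As $\mathrm{GL}_{d-1}(\R)$ has two components, this is only a condition on orientation. We meet it by choosing the side of the first facet on which the arc starts.

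The resulting map $|L|\to\R^d$ is injective away from the crossings. Near a crossing there are coordinates $(y,t)\in\R^{d-1}\times\R$ in which the region $\{|y|\le4,\ |t|\le1\}$ contains only two pieces of the image: the flat piece $t=0$, and a piece of a tube or edge lying in $|y|<1$. Let $\eta$ be the part $|y|\le3$ of the flat piece, and let $j_\eta$ parametrize $\{2\le|y|\le3,\ |t|\le1\}$. Finally, a homeomorphism of $|L|$ supported in the part $|y|<4$ of the flat piece shrinks $\eta$ into the interior of a facet of $L$.
\end{proof}

\begin{lemma}\label{l:yes}
If $\Lambda$ is trivial, then $L$ is a homological minor of $\R^d$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{l:holes} and let $\zeta$ be a fundamental cycle of $\s^{d-2}$. Let $a_0$ be the chain map induced by $f$ on the $(d-2)$-skeleton. For each facet $\sigma$, choose a chain $a_0(\sigma)$ in $f(\sigma\cap L^\circ)$ with
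\[ \partial a_0(\sigma)=a_0(\partial\sigma)+\sum_{\eta\subseteq\sigma}(j_\eta)_\#(o\times\zeta). \]
By Lemma~\ref{l:group}, every facet is trivial in $G(L)$. For each $\eta$, let $P^\eta_\alpha$ be the chains that Lemma~\ref{l:picture} provides for the facet containing $\eta$. Put
\[ a(\alpha)=a_0(\alpha)+\sum_\eta(j_\eta)_\#(P^\eta_\alpha\times\zeta) \]
for facets and ridges, and $a=a_0$ on smaller faces. The terms added to a ridge are cycles. By property~(i), the terms added to a facet cancel the boundaries of its holes and account for the change on its ridges. So $a$ is a chain map. It is nontrivial because vertices are not ridges when $d\ge3$.

Let $\alpha$ and $\beta$ be disjoint faces. The chains $a_0(\alpha)$ and $a_0(\beta)$ have disjoint supports since $f$ is injective. The added terms have disjoint supports by~(ii). An added term can meet an old one only in some $f(\partial\eta)$. By~(iii), and since $\eta$ is interior to a facet, both terms then belong to that one facet. Hence $a(\alpha)$ and $a(\beta)$ have disjoint supports.
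\end{proof}

\subsection{A parity obstruction}

Let $H$ be the complex formed by the three full disks $D_1,D_2,D_3$ and the three edges $qp_i$. Thus $H\setminus\{\sigma_1,\sigma_2\}$ is a subcomplex of $L$. We also write $D_i$ and $\partial\rho$ for the sums of their top faces. The next lemma is a van Kampen-type obstruction. We evaluate it with Steenrod's products, whose relation to embedding obstructions is classical~\cite{wu}.

\begin{lemma}\label{l:parity}
Let $T$ triangulate a closed $d$-manifold $\M$. There is no dual realization $c$ of $H$ on $T$ such that $c_{D_1+D_3}$ and $c_{D_2+D_3}$ are coboundaries.
\end{lemma}
\begin{proof}
Write $\rho=\{v_1,\dots,v_d\}$. For $0\le j\le d-2$, let $y_j$ be the sum of $\alpha\otimes\beta$ over the partitions of $\{v_1,\dots,v_{j+2}\}$ into nonempty sets $\alpha,\beta$ with $v_{j+2}\in\alpha$. Below, $i$ ranges over the integers modulo $3$, and $(\alpha,\beta)$ over the ordered partitions of $\rho$ into two nonempty sets. Define $z_j\in(C_*(H)\otimes C_*(H))_j$ by
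\begin{align*}
z_d&=\sum_i qp_i\otimes(D_{i+1}+D_{i+2})+\sum_i\sum_{(\alpha,\beta)}p_i\alpha\otimes p_{i+1}\beta,\\
z_{d-1}&=\sum_i p_{i+1}\otimes D_i+\sum_i\sum_{(\alpha,\beta)}\alpha\otimes p_i\beta,\\
z_{d-2}&=\sum_i p_i\otimes\partial\rho+y_{d-2},\qquad\qquad z_j=y_j\quad(0\le j\le d-3).
\end{align*}
Every term pairs two disjoint faces of $H$. Let $t$ exchange the two tensor factors. In the boundary of a sum over partitions, a term obtained by deleting a vertex of $\rho$ cancels whenever that vertex can be put back into either part. This gives $\partial y_j=(1+t)y_{j-1}$ and
\begin{align*}
\partial\sum_{(\alpha,\beta)}p_i\alpha\otimes p_{i+1}\beta&=p_i\otimes D_{i+1}+D_i\otimes p_{i+1}+\sum_{(\alpha,\beta)}\left(\alpha\otimes p_{i+1}\beta+p_i\alpha\otimes\beta\right),\\
\partial\sum_{(\alpha,\beta)}\alpha\otimes p_i\beta&=\partial\rho\otimes p_i+(1+t)y_{d-2}.
\end{align*}
Together with $\partial D_i=\partial\rho$, these identities yield
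\begin{equation}\label{eq:z}
\partial z_j=(1+t)z_{j-1}\qquad(1\le j\le d).
\end{equation}

We recall three properties of the products $\smile_r$ on $C^*(T)$~\cite{steenrod}. First, $x\smile_ry$ vanishes on any simplex to which $x$ or $y$ restricts to zero. Second, $x\smile_dx=x$ for a $d$-cochain $x$. Third, let $W$ be the free $\Z_2[t]/(t^2-1)$-complex with generators $w_r$ in degrees $r\ge0$ and $\partial w_r=(1+t)w_{r-1}$. Then $\mu(w_r\otimes x\otimes y)=x\smile_ry$ defines a chain map $W\otimes_{\langle t\rangle}(C^*(T)\otimes C^*(T))\to C^*(T)$.

View a cochain system $c$, admissible or not, as a chain map $C_*(H)\to C^{d-*}(T)$, and put
\[ \Phi(c)=\Big\langle\sum_{j=0}^d\mu\big(w_{d-j}\otimes(c\otimes c)(z_j)\big),[\M]\Big\rangle\in\Z_2. \]
By~\eqref{eq:z}, $\sum_jw_{d-j}\otimes z_j$ is a cycle of $W\otimes_{\langle t\rangle}(C_*(H)\otimes C_*(H))$. Chain homotopic maps $c$ induce equivariantly homotopic maps $1\otimes c\otimes c$~\cite[Lemma~1.1]{may}. So $\Phi(c)$ depends only on the chain homotopy class of $c$. As we work over a field, it depends only on the map that $c$ induces in homology.

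Suppose that $c$ is as in the statement. Disjoint faces are never active on a common simplex, so $\Phi(c)=0$. The reduced homology of $H$ is generated by $D_i+D_3$ and $\ell_i=qp_i+p_iv+vp_3+p_3q$, for $i=1,2$. Let $c'$ be the cochain system obtained from $c$ by adding the cocycle $c_{\ell_i}$ to $c_{qp_i}$, for $i=1,2$. The edges $qp_i$ occur only in the first sum of $z_d$. So $\Phi$ changes by the values on $[\M]$ of cup products of a cocycle with a coboundary, and $\Phi(c')=0$.

Now $c'$ induces zero on reduced homology. It therefore induces the same map in homology as the system $c''$ that sends every vertex to the indicator $\omega$ of one fixed $d$-simplex, and all other faces to $0$. Only $z_0=v_2\otimes v_1$ contributes to $\Phi(c'')$, so $\Phi(c'')=\langle\omega\smile_d\omega,[\M]\rangle=1$. This is a contradiction.
\end{proof}

\subsection{Closing up nontrivial sheets}

\begin{lemma}\label{l:no}
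Let $\M$ be a closed $d$-manifold whose fundamental group is generated by $m$ elements. If $x_1$ and $x_2$ generate a subgroup of order $4$ in $\Lambda$, then the disjoint union $K$ of $m+1$ copies of $L$ is not a homological minor of $\M$.
\end{lemma}
\begin{proof}
Suppose otherwise. By Lemma~\ref{l:dual}, $K$ has a dual realization $c$ on a triangulation $T$ of $\M$. The group $G=G(K)$ is the free product of $m+1$ copies of $\Lambda$.

\medskip\noindent\emph{Holonomy.}
For a facet $\sigma$, the cochain $c_\sigma$ has degree $1$. To each edge $\varepsilon$ of $T$ we associate
\[ g(\varepsilon)=\prod_{\sigma\text{ facet}}\sigma^{c_\sigma(\varepsilon)}\in G. \]
The factors commute, as the facets involved are pairwise adjacent, and so $g(\varepsilon)^2=1$. Let $s$ be a triangle of $T$. The facets that contain a face active on $s$ are also pairwise adjacent. Computing in the abelian subgroup that they generate, we find
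\[ \prod_{\varepsilon\subset s}g(\varepsilon)=\prod_{\sigma}\sigma^{\delta c_\sigma(s)}=\prod_\sigma\sigma^{c_{\partial\sigma}(s)}=\prod_{\tau\text{ ridge}}\Big(\prod_{\sigma\supset\tau}\sigma\Big)^{c_\tau(s)}=1. \]
Hence the product of $g$ along an edge path depends only on the homotopy class of the path. Fix a base vertex of $T$, and let $N\le G$ be the image of $\pi_1(\M)$. Products along paths from the base vertex define a map $h$ from the vertices of $T$ to the coset space $N\backslash G$. It satisfies $h(y')=h(y)g(yy')$ for every edge $yy'$.

\medskip\noindent\emph{Choice of a copy.}
The group $N$ is generated by $m$ elements. By the theorems of Kurosh and Grushko~\cite{ls}, at most $m$ of the free factors of $G$ have a conjugate that meets $N$ nontrivially. Choose a factor that has none, and work from now on in the corresponding copy of $L$. Its subgroup $V=\{1,x_1,x_2,x_3\}$, where $x_3=x_1x_2$, acts freely on $N\backslash G$ from the right. So there is a $V$-equivariant map $\chi:N\backslash G\to V$. Write $\chi\circ h=x_1^{\psi_1}x_2^{\psi_2}$ with $\psi_1,\psi_2\in C^0(T)$. By equivariance,
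\begin{equation}\label{eq:psi}
g(\varepsilon)=x_1^{\delta\psi_1(\varepsilon)}x_2^{\delta\psi_2(\varepsilon)}\qquad\text{whenever }g(\varepsilon)\in V.
\end{equation}

\medskip\noindent\emph{Restoring the two missing facets.}
For $i=1,2$, the chain $E_i=(D_i+\sigma_i)+D_3$ lies in $L$ and has boundary $\partial\sigma_i$. We extend $c$ from $H\setminus\{\sigma_1,\sigma_2\}$ to $H$ by
\[ c_{\sigma_i}=c_{E_i}+\delta\psi_i. \]
This is a cochain system for $H$, and $c_{D_i+D_3}=\delta\psi_i$. We claim that it is admissible, which contradicts Lemma~\ref{l:parity}.

Since $\sigma_1$ and $\sigma_2$ are adjacent, and by symmetry, it suffices to show the following: if a face $\beta$ of $H$ is disjoint from $\sigma_1$ and active on a simplex $s$, then $c_{\sigma_1}$ vanishes on the edges of $s$. The vertices of $\beta$ are among $v,p_2,p_3,q$, and no facet contains $q$. So every facet of $K$ active on $s$ contains $v$, $p_2$ or $p_3$. The cylinder attached along $\partial\sigma_1$ contains none of these vertices. Such a facet therefore belongs to $D_1+\sigma_1$, to $D_3$, or to the sheet of $x_2$. It follows that for each edge $\varepsilon$ of $s$ we have $g(\varepsilon)\in V$, and that the exponent of $x_1$ in $g(\varepsilon)$ is $c_{E_1}(\varepsilon)$. By~\eqref{eq:psi}, $c_{\sigma_1}(\varepsilon)=0$, as claimed.
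\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $\M'$ be $\M$ if $\M$ is closed, and the double of $\M$ otherwise. Let $\pi_1(\M')$ be generated by $m$ elements. Given a marked system, construct $L$ and let $K$ be the disjoint union of $m+1$ copies of it. If $\Lambda$ is trivial, Lemma~\ref{l:yes} realizes these copies in disjoint balls of $\M$, so $K$ is a homological minor of $\M$. If $x_1$ and $x_2$ generate a subgroup of order $4$, then by Lemma~\ref{l:no} $K$ is not a homological minor of $\M'$, hence not of $\M$. An algorithm that recognizes the $(d-1)$-dimensional homological minors of $\M$ would thus contradict Theorem~\ref{t:groups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:noHT}]
Vanishing of the mod~$2$ van Kampen obstruction is decidable, and it is necessary for being a homological minor of $\R^d$. By Theorem~\ref{t:main}(ii) it cannot be sufficient. Next, the homological minors of $\R^d$ are recursively enumerable: by the proof of Theorem~\ref{t:class}, it is enough to search for dual realizations on the iterated barycentric subdivisions of $\Delta_d$. Whether one finite complex is a homological minor of another is decided by a finite search. A recursively enumerable list of excluded minors would therefore make the non-minors recursively enumerable as well, and the problem would be decidable.
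\end{proof}

\appendix

\section{Undecidability for marked linear systems}\label{app:groups}

This appendix proves Theorem~\ref{t:groups}, to keep the paper self-contained. The Adian-Rabin construction for solution groups is due to van Dobben de Bruyn and Slofstra~\cite{ds}, and linear systems built from commuting permutations appear in~\cite{drs}.

\medskip

We start from Slofstra's theorem~\cite[Section~3]{slofstra}: no algorithm decides, given a linear system with solution group $\Gamma$ and a variable $J$, whether $J=1$ in $\Gamma$. (In~\cite{slofstra}, $J$ is a central generator that carries the right-hand sides of the equations. We treat it as a variable, and enforce each required commutation $xy=yx$ by an equation $\{x,y,z\}$ with $z$ a new variable.)

\medskip

Let $\Sigma$ be the linear system with a variable $t_{ij}$ for each transposition and a variable $t_{ij|kl}$ for each double transposition of the symmetric group $\Sym_6$. Its equations are
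\[ \{t_{ij},\,t_{kl},\,t_{ij|kl}\}\qquad\text{and}\qquad\{t_{ij|kl},\,t_{ik|jl},\,t_{il|jk}\} \]
for distinct $i,j,k,l$. The permutations themselves satisfy the relations of $\Sigma$. We call the six variables $t_{ij}$ with $i,j\le4$ its \emph{inputs}.

\begin{lemma}\label{l:kill}
In any group in which the relations of $\Sigma$ hold and the inputs are trivial, all variables of $\Sigma$ are trivial.
\end{lemma}
\begin{proof}
Let $n\in\{5,6\}$ and assume that $t_{ij}=1$ for $i,j<n$. For distinct $i,j,k<n$ we get $t_{ij|kn}=t_{kn}$, and so $t_{in}t_{jn}t_{kn}=1$. As there are at least four indices below $n$, all the $t_{in}$ are equal. Their common value satisfies $t^3=t^2=1$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
Given $\Gamma$ and $J$, we build a marked system. Take two \emph{blocks}, each made of six disjoint copies of the system of $\Gamma$. In block $b\in\{1,2\}$, name the six copies of $J$ as $J^b_{ij}$, for $1\le i<j\le4$. For each variable $x$ of block $b$, add two copies of $\Sigma$, and identify the inputs $t_{ij}$ of both with the variables $J^{3-b}_{ij}$ of the other block. Also add the equation $\{x,s_x,s'_x\}$, where $s_x$ and $s'_x$ are the variables $t_{56}$ of these two copies. Finally add the distinguished equation $\{x_1,x_2,x_3\}$, with $x_1=J^1_{12}$, $x_2=J^1_{34}$ and $x_3$ new. Let $\Lambda$ be the solution group.

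Suppose that $J=1$ in $\Gamma$. Then all $J^b_{ij}$ are trivial in $\Lambda$. By Lemma~\ref{l:kill}, so are all variables of all copies of $\Sigma$. Hence so is every variable $x=s_xs'_x$ of a block, and so is $x_3$. Thus $\Lambda$ is trivial.

Suppose that $J\ne1$. We use repeatedly that the factors of an amalgamated free product embed in it~\cite{ls}. Let $\Gamma_1$ be obtained from $\Sym_4$ by amalgamating six copies of $\Gamma$, identifying the copies of $J$ with the six transpositions. Let $\Gamma_2=\Gamma_1\times\Gamma_1\times\langle\epsilon\rangle$, with $\epsilon$ of order $2$. Send block $b$ to the $b$th factor. For $x$ in block $b$, send $s_x$ to $\epsilon$ and $s'_x$ to $x\epsilon$, which satisfies the equation $\{x,s_x,s'_x\}$. Each of these two elements has order $2$ and generates a copy of $\Sym_4\times\Z_2$ together with the $\Sym_4$ of factor $3-b$. For each copy of $\Sigma$, amalgamate a copy of $\Sym_6$ along its subgroup $\Sym_4\times\langle(5\,6)\rangle$ accordingly. All relations of $\Lambda$ hold in the resulting group. There, $x_1$ and $x_2$ map to $(1\,2)$ and $(3\,4)$ in an embedded $\Sym_4$. As $x_1$ and $x_2$ commute and square to $1$, they generate a subgroup of order $4$ in $\Lambda$.
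\end{proof}

\end{document}
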